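\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,fullpage}

\theoremstyle{definition}
\newtheorem{para}[subsection]{}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{spara}[subsubsection]{}
\newtheorem{sdefn}[subsubsection]{Definition}
\newtheorem{sex}[subsubsection]{Example}
\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{stheo}[subsubsection]{Theorem}
\newtheorem{sprop}[subsubsection]{Proposition}
\newtheorem{slem}[subsubsection]{Lemma}

\newcommand{\V}{\mathscr{V}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\PMet}{\mathsf{PMet}}
\newcommand{\Fib}{\mathsf{Fib}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\Wb}{\overline{W}}

\begin{document}

\title{\Large\textbf{The rank of free algebras of topologically enriched\\ multi-sorted equational theories}}
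\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multi-sorted equational theories enriched in a topological category $\V$ over $\Set$ have free algebras. When $\V$ is cartesian closed, Parker described these algebras by a countable induction followed by a quotient. We show that his description is correct for all theories if and only if products and tensor products in $\V$ preserve quotient morphisms and suprema of increasing sequences. For general $\V$ we continue the induction transfinitely, and call the number of further steps the \emph{rank} of the free algebra. For pseudo-metric spaces the optimal bound on the rank is $\omega$. For topological spaces \emph{every} ordinal is a rank, already for Hausdorff abelian groups given by a generating space and relations.

The rank of the free topological group on a Tychonoff space $X$ is the ordinal $\lambda(X)$ whose possible values Mal'cev asked for in 1957. We prove that $\lambda(X)$ can be arbitrarily large, and that for $\sigma$-compact metrizable $X$ it is $0$ or $\omega_1$ according as $X$ is locally compact or not. For free abelian topological groups, every ordinal $\leq\omega$ and every infinite successor cardinal occurs.
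\end{abstract}

\section{Introduction}

Let $\V$ be a symmetric monoidal category that is topological over $\Set$, such as the category $\Top$ of topological spaces or the category $\PMet$ of extended pseudo-metric spaces. A \emph{$\V$-enriched multi-sorted equational theory} $\calT$ \cite{Parker} has operations of the form
\[ \sigma^A : P\otimes(A_{S_1}\times\dots\times A_{S_n})\to A_S, \]
where $P$ is a \emph{parameter object} of $\V$. The free $\calT$-algebra $F^\calT X$ is a classical free algebra carrying a suitable $\V$-structure, and the problem is to describe that structure. The main result of \cite{Parker} does so when $\V$ is cartesian closed and $\otimes=\times$. One builds structures $\Omega^0\leq\Omega^1\leq\cdots$ on the set of terms, and $F^\calT X$ is the quotient of $\bigvee_k\Omega^k$ by the equations. We call this \emph{Parker's formula}.

The purpose of this paper is to find out what happens without cartesian closure. The structure given by Parker's formula is always defined, but the operations need not be morphisms for it. Correcting it repeatedly yields a transfinite sequence $M^0\leq M^1\leq\cdots$, and we call the stage at which this sequence reaches $F^\calT X$ the \emph{rank}. Parker's theorem says that the rank is $0$ in the cartesian closed case. We prove the following.
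\begin{itemize}[leftmargin=*]
\item All ranks are $0$ if and only if the functors $P\otimes(-)$ and $P\times(-)$ preserve quotient morphisms and suprema of increasing sequences. This condition is strictly weaker than Parker's hypothesis. When it fails, some rank is infinite. If these functors preserve suprema of $\kappa$-sequences, then all ranks are at most $\kappa$ (Theorem \ref{general}).
\item For $\V=\Top$, every ordinal is the rank of an initial algebra of a single-sorted theory, and this algebra can be taken to be a Hausdorff abelian group (Theorem \ref{every}).
\item No bound exists even for the ordinary theory of groups and Tychonoff spaces with one non-isolated point (Theorem \ref{unbounded}). The free topological group on a $\sigma$-compact metrizable space has rank $0$ or $\omega_1$, and the rationals give $\omega_1$ (Theorem \ref{metrizable}). The rank $\omega$ occurs too, and in the abelian case so do all finite ranks and all infinite successor cardinals (Theorems \ref{unbounded} and \ref{small}).
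\end{itemize}

Special cases of Parker's formula go back to Porst \cite{Porst} and Battenfeld \cite{Battenfeld}. The sequel \cite{Parker2} treats more general concrete categories, but still assumes cartesian closure. Ad\'amek \cite{Adamek} shows that a related consequence of cartesian closure, the strong finitarity of free-algebra monads, fails for metric spaces. The idea of a transfinite iteration is due to Mal'cev \cite{Malcev}, who introduced it for topological algebras; a version for quasitopological groups appears in \cite[\S3]{Brazas}. For the free topological group on a Tychonoff space $X$, our rank is the length $\lambda(X)$ of Mal'cev's iteration, and Mal'cev asked which values it can take. Pestov \cite[\S2]{Pestov} lists this as an open problem. He reports only that the iteration is trivial for $k_\omega$-spaces and non-trivial for many other spaces, including the rationals \cite{FOT}. (He records the trivial case as the value $1$; we count from $0$.) See \cite{PY,SS} for more on when it is trivial. We know of no earlier computation of a non-zero value.

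Theorem \ref{every} answers Mal'cev's question completely for groups with defining relations. For \emph{free} groups we obtain unboundedness and the values listed above, but we do not determine the whole set of values (Remark \ref{open}).

The paper is organized as follows. In \S\ref{background} we fix notation and state the results of \cite{Parker} that we need. In \S\ref{gen} we define the rank and study it for arbitrary $\V$. In \S\ref{top} we develop upper and lower bounds for groups in $\Top$ and show that every ordinal occurs. In \S\ref{free} we apply these bounds to free topological groups.

\section{Background}\label{background}

\begin{para}[\textbf{Fibres and final structures}]
Throughout, $\V$ is a topological category over $\Set$ \cite[\S21]{AHS} with a symmetric monoidal structure $(\otimes,I)$, and the forgetful functor $|-|$ is strict symmetric monoidal into $(\Set,\times,1)$. The objects with underlying set $Z$ form a possibly large complete lattice $\Fib(Z)$, where $B\leq B'$ means that the identity is a morphism $B\to B'$. Its least element is the \emph{discrete} structure. In $\Top$ the order is reverse inclusion of topologies.

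Given a function $f:|B|\to Z$, we write $f_*B$ for the final structure that it induces. Thus $f$ is a morphism $B\to C$ iff $f_*B\leq C$. The map $f_*$ preserves all suprema, and $(gf)_*=g_*f_*$. A \emph{quotient morphism} is a surjection $f:B\to f_*B$. For sorted families, all these notions are taken sortwise.
\end{para}

\begin{para}[\textbf{Enriched theories}]
A \emph{signature} $\Sigma$ over a set of sorts consists of operation symbols $\sigma$, each with a \emph{type} $((S_1,\dots,S_n),S,P)$, where $P\in\V$. The symbol is \emph{ordinary} if $P=I$. For a sorted object $B$ of $\V$, put
\[ \sigma[B]=P\otimes(B_{S_1}\times\dots\times B_{S_n}). \]
A \emph{$\Sigma$-algebra} is a sorted object $B$ with morphisms $\sigma[B]\to B_S$. It has an underlying algebra for the classical signature $|\Sigma|$, which has a symbol $\sigma_p$ for each $\sigma$ and each $p\in|P|$. A \emph{theory} is a pair $\calT=(\Sigma,\calE)$, where $\calE$ is a set of equations between $|\Sigma|$-terms in variables. We take this syntactic form as the definition; see \cite[Theorem 4.1.17]{Parker}.

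If $Z$ is a $|\Sigma|$-algebra in $\Set$ and $B\in\Fib(Z)$, define $\Phi(B)\in\Fib(Z)$ by
\[ \Phi(B)_S=B_S\vee\bigvee_\sigma\sigma_*\bigl(\sigma[B]\bigr), \]
where $\sigma$ runs over the symbols with output sort $S$. The map $\Phi$ is monotone, and $\Phi(B)=B$ iff all the operations are morphisms for $B$.
\end{para}

\begin{para}[\textbf{Free algebras and Parker's formula}]\label{formula}
Fix a theory $\calT$ and a sorted object $X$. Let $W$ be the algebra of $|\Sigma|$-terms over $|X|$, let $q:W\to\Wb$ be its quotient by $\calE$, and let $\eta:|X|\to W$ be the inclusion. By \cite[Theorem 4.3.4]{Parker}, the free algebra $F^\calT X$ is the least $B\in\Fib(\Wb)$ with $(q\eta)_*X\leq B$ and $\Phi(B)=B$. In $\Fib(W)$, put
\[ \Omega^0=\eta_*X,\qquad\Omega^{k+1}=\Phi(\Omega^k),\qquad\Omega=\bigvee_{k<\omega}\Omega^k. \]
Parker's formula is the equality $F^\calT X=q_*\Omega$. It holds when $\otimes=\times$ and $\V$ is cartesian closed \cite[Theorem 4.4.9]{Parker}.
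\end{para}

\section{Free algebras of enriched theories: the general case}\label{gen}

\subsection{The rank of a free algebra}

\begin{sdefn}
With the notation of \ref{formula}, define elements of $\Fib(\Wb)$ by
\[ M^0=q_*\Omega,\qquad M^{\alpha+1}=\Phi(M^\alpha),\qquad M^\alpha=\bigvee_{\beta<\alpha}M^\beta\quad(\alpha\text{ a limit}). \]
The \textbf{rank} $\rho(\calT,X)$ is the least $\alpha$ with $M^{\alpha+1}=M^\alpha$, or $\infty$ if there is none.
\end{sdefn}

If the fibres of $\V$ are sets, then the rank is an ordinal, because the sequence $(M^\alpha)$ increases.

\begin{sprop}\label{converge}
We have $M^\alpha\leq F^\calT X$ for every $\alpha$, with equality iff $\alpha\geq\rho(\calT,X)$. In particular, Parker's formula holds iff the rank is $0$.
\end{sprop}

\begin{proof}
Write $F=F^\calT X$. Suppose that $q:\Omega^k\to F$ is a morphism, as it is for $k=0$. Then each $q\circ\sigma=\sigma\circ(1\times q\times\dots\times q)$ is a morphism $\sigma[\Omega^k]\to F_S$, so $q:\Omega^{k+1}\to F$ is a morphism. Hence $M^0\leq F$. Since $\Phi$ is monotone and fixes $F$, we get $M^\alpha\leq F$ for all $\alpha$. If $M^\alpha=F$, then $\Phi$ fixes $M^\alpha$. Conversely, if $\Phi$ fixes $M^\alpha$, then $F\leq M^\alpha$ by \ref{formula}.
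\end{proof}

\subsection{Bounds on the rank}

\begin{sdefn}
Let $\kappa$ be an infinite regular cardinal. We consider the following conditions, each required for all $P\in\V$ and both $\square\in\{\otimes,\times\}$.
\begin{enumerate}[leftmargin=3em]
\item[(Q)] $P\square(-)$ preserves quotient morphisms.
\item[(C$_\kappa$)] $P\square\bigvee_{\xi<\kappa}B^\xi=\bigvee_{\xi<\kappa}P\square B^\xi$ for every increasing $\kappa$-sequence $(B^\xi)$ in a fibre.
\end{enumerate}
\end{sdefn}

The next lemma isolates the two uses of cartesian closure in \cite[Lemmas 3.3.3 and 4.4.3]{Parker}.

\begin{slem}\label{commute}
Condition \textup{(Q)} implies $\Phi(q_*B)=q_*\Phi(B)$ for $B\in\Fib(W)$. Condition \textup{(C$_\kappa$)} implies that $\Phi$ preserves suprema of increasing $\kappa$-sequences.
\end{slem}

\begin{proof}
Assume (Q). Changing one factor at a time shows that $1\times q\times\dots\times q:\sigma[B]\to\sigma[q_*B]$ is a composite of quotient morphisms. As $q$ is a homomorphism, it follows that $\sigma_*(\sigma[q_*B])=q_*\sigma_*(\sigma[B])$.

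Assume (C$_\kappa$). Again working one factor at a time, $\sigma[\bigvee_\xi B^\xi]$ is the supremum of the objects $P\otimes(B^{\xi_1}_{S_1}\times\dots\times B^{\xi_n}_{S_n})$. The terms with $\xi_1=\dots=\xi_n$ are cofinal, so this supremum is $\bigvee_\xi\sigma[B^\xi]$. Finally, $\sigma_*$ preserves suprema.
\end{proof}

\begin{stheo}\label{general}
Let theories range over all sets of sorts.
\begin{enumerate}[leftmargin=*]
\item Parker's formula holds for all $\calT$ and $X$ iff $\V$ satisfies \textup{(Q)} and \textup{(C$_\omega$)}.
\item If $\V$ satisfies \textup{(C$_\kappa$)}, then $F^\calT X=M^\kappa$ for all $\calT$ and $X$.
\item If some rank is non-zero, then some rank is at least $\omega$.
\end{enumerate}
In particular, if $\V$ satisfies \textup{(C$_\omega$)} but not \textup{(Q)}, then the largest rank is exactly $\omega$.
\end{stheo}

\begin{proof}
Under (C$_\kappa$), Lemma \ref{commute} gives $\Phi(M^\kappa)=M^\kappa$, which proves (2). Under (C$_\omega$) it gives $\Phi(\Omega)=\Omega$, and then (Q) gives $\Phi(M^0)=q_*\Phi(\Omega)=M^0$. This proves one direction of (1).

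In the theories constructed below, $X$ is discrete and empty at every new sort unless we say otherwise. We identify $I\otimes B$ and $B\otimes I$ with $B$.

Suppose that Parker's formula always holds. Take any $\calT$, any $X$, a sort $S$, and an object $P$. Adjoin a sort $S'$ and one symbol with output $S'$, as follows. For $\square=\otimes$, the symbol has type $((S),S',P)$. For $\square=\times$, adjoin also a sort $S''$ with $X_{S''}=P$, and let the symbol be ordinary with inputs $(S'',S)$. The old sorts are unaffected. At $S'$, the free algebra is $P\square(F^\calT X)_S$, and $\Omega^{k+1}_{S'}=P\square\Omega^k_S$. Parker's formula at $S'$ therefore reads
\begin{equation}\label{test}
P\square(F^\calT X)_S=\bigvee_k(1\times q)_*\bigl(P\square\Omega^k_S\bigr).
\end{equation}
We apply this to two theories, each of which has a sort $*$ with $X_*=I$.

Let $f:Y\to Z$ be a quotient morphism. Take one symbol $c$ of type $((*),S,Y)$, with the equations $c_y(v)=c_{y'}(v)$ for $f(y)=f(y')$. At the sort $S$ we have $\Omega^k=Y$ for $k\geq1$, $q=f$, and $F^\calT X=Z$. So \eqref{test} gives (Q).

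Let $B^0\leq B^1\leq\cdots$ lie in $\Fib(Z)$. Take sorts $(m,j)$ for $j\leq m<\omega$, symbols $c^m$ of type $((*),(m,0),B^m)$, and ordinary unary symbols
\[ (m,0)\to(m,1)\to\dots\to(m,m)\to S. \]
Let $t_{m,z}(v)$ be the term of sort $S$ obtained by applying these symbols to $c^m_z(v)$, and impose $t_{m,z}(v)=t_{m',z}(v)$ for all $m,m',z$. Then $\Wb_S=Z$ and $(F^\calT X)_S=\bigvee_mB^m$. The structure $B^m$ reaches the sort $S$ only at stage $m+2$, so $q:\Omega^k_S\to B^k$ is a morphism. Now \eqref{test} gives $P\square\bigvee_mB^m\leq\bigvee_kP\square B^k$, and the reverse inequality is trivial. This proves (C$_\omega$), and hence (1).

For (3), suppose that $M^1_S\neq M^0_S$. Put $S_0=S$, and adjoin sorts $S_1,S_2,\dots$ and ordinary unary symbols $S_j\to S_{j+1}$. Then $\Omega^k_{S_j}=\Omega_S^{k-j}$ for $k\geq j$, so $M^0_{S_j}=M^0_S$. By induction, $M^k_{S_j}=M_S^{\max(k-j,0)}$ for $k<\omega$. Thus $M^{j+1}$ and $M^j$ differ at the sort $S_j$, for every $j$.
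\end{proof}

\begin{sex}[\textbf{Rank zero beyond Parker's hypothesis}]
Left adjoints preserve coproducts and quotient morphisms, and a non-empty small supremum in a fibre is a quotient of a coproduct. So Parker's formula holds for \emph{every} closed structure $\otimes$ on a cartesian closed $\V$.

It can also hold when $\V$ is not cartesian closed. Let $L$ be a finite non-distributive lattice, and let $\V=\Set\times L$ with $\otimes=\times$. Quotients do not change the $L$-component, and increasing sequences in a fibre are eventually constant. Hence (Q) and (C$_\omega$) hold, although products do not distribute over binary coproducts.
\end{sex}

\begin{sex}[\textbf{Pseudo-metric spaces}]
Let $\V=\PMet$, with non-expansive maps, where $\otimes$ carries either the maximum or the sum of the distances. The supremum of an increasing sequence in a fibre is the pointwise infimum of the distances, so (C$_\omega$) holds.

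To see that (Q) fails, let $Y$ be the coproduct of $\{a,b\}$ and $\{b',c\}$ with $d(a,b)=d(b',c)=1$. Let $Z$ be the quotient identifying $b$ with $b'$, and let $P=\{p,p'\}$ with $d(p,p')=2$. The distance from $(p,a)$ to $(p',c)$ is $2$ in $P\times Z$ and $3$ in the quotient of $P\times Y$. So $F^\calT X=M^\omega$ for every $\PMet$-enriched theory, and $\omega$ cannot be lowered.
\end{sex}

\section{Free algebras of enriched theories: the case $\V=\Top$}\label{top}

From now on, $\V=\Top$ and $\otimes=\times$.

\subsection{Presented groups}

\begin{spara}[\textbf{Mal'cev's topologies}]\label{malcev}
A \textbf{presented group} is a group $G$ together with a space $X$ and a function $\iota:X\to G$ whose image generates $G$. Let $\T_\infty$ be the finest group topology making $\iota$ continuous. Then $(G,\T_\infty)$ is the initial algebra of a single-sorted theory: add to the theory of groups a nullary symbol with parameter $X$, and add the relations of $G$ as equations. Let $\T_\alpha$ be the topology of $M^\alpha$, and write $\rho(G)$ for the rank. The topologies $\T_\alpha$ decrease, they are intersections at limit stages, and $\T_\alpha=\T_\infty$ iff $\alpha\geq\rho(G)$.

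The terms of a fixed form make up a copy of some $X^n$, and $\Omega$ is the topological sum of these copies. Indeed, the operations are continuous on this sum, and by induction on depth each summand maps continuously into some $\Omega^k$. Hence $\T_0$ is the final topology for the \emph{word maps}
\[ w:X^n\to G,\qquad w(x)=\iota(x_1)^{\delta_1}\cdots\iota(x_n)^{\delta_n}\qquad(\delta_i=\pm1). \]
It follows that translations and inversion are homeomorphisms of $\T_0$. Whenever they are homeomorphisms of $\T_\alpha$, we have
\begin{equation}\label{succ}
U\in\T_{\alpha+1}\iff\text{for each }g\in U\text{ there is }V\in\T_\alpha\text{ with }1\in V\text{ and }gVV\subseteq U.
\end{equation}
To see this, note that $\T_{\alpha+1}$ consists of the $U\in\T_\alpha$ whose preimage under multiplication is open, and that $a(bVb^{-1})\cdot bV=abVV$. The condition in \eqref{succ} is invariant under translations and inversion. By induction, these maps are homeomorphisms of every $\T_\alpha$, and \eqref{succ} always holds. In particular, to prove $\rho(G)\leq\alpha$ it suffices to show that each $U\in\T_\alpha$ containing $1$ is a $\T_\infty$-neighbourhood of $1$.
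\end{spara}

\begin{slem}\label{hom}
Let $(G,X,\iota)$ and $(G',X',\iota')$ be presented groups. Let $h:G\to G'$ be a homomorphism with $h\iota=\iota'f$ for a continuous map $f:X\to X'$.
\begin{enumerate}[leftmargin=*]
\item $h$ is continuous for each $\T_\alpha$.
\item If $f$ is the identity, then $h$ is open for each $\T_\alpha$, and $\rho(G')\leq\rho(G)$.
\item If $h$ has a homomorphic section induced by a continuous map $X'\to X$, then $\rho(G')\leq\rho(G)$.
\end{enumerate}
\end{slem}

\begin{proof}
Continuity for $\T_0$ follows by considering word maps. If $f$ is the identity and $U\in\T_0$, then $h^{-1}h(U)$ is a union of translates of $U$, so $h(U)\in\T_0$. Continuity and openness pass to successor stages by \eqref{succ}, and trivially to limit stages.

Suppose that $\T_\alpha=\T_{\alpha+1}$ on $G$, and let $U'\subseteq G'$ be $\T_\alpha$-open. Then $h^{-1}(U')$ is $\T_{\alpha+1}$-open. In (2), $U'$ is the image of this set under $h$. In (3), it is the preimage of this set under the section. In both cases $U'\in\T_{\alpha+1}$.
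\end{proof}

\subsection{Upper bounds}

Call $B\subseteq G$ \textbf{wide} if $1\in B$ and, for all $g\in G$ and $z\in X$, there is a neighbourhood $O$ of $z$ with
\[ g\,\iota(x)^{\delta}\iota(y)^{-\delta}g^{-1}\in B\qquad(x,y\in O,\ \delta=\pm1). \]
Every $\T_0$-open set containing $1$ is wide. For a sequence $(B_k)_{k<\omega}$, let $[B_k]_k$ be the union of all products $B_{k_1}\cdots B_{k_n}$ with distinct indices. These are the symmetric products of \cite{RD}, and the next lemma is a variant of \cite[Theorem 2.5]{Pestov}.

\begin{slem}\label{wide}
If every $B_k$ is wide, then $[B_k]_k$ is a $\T_\infty$-neighbourhood of $1$. In particular, wide subgroups are $\T_\infty$-open.
\end{slem}

\begin{proof}
Wide sets are closed under finite intersections, inversion and conjugation. The square of $[B_{2k}\cap B_{2k+1}]_k$ lies in $[B_k]_k$. So the sets $[B_k]_k$ form a neighbourhood base at $1$ for a group topology. The map $\iota$ is continuous for it, since each $z$ has a neighbourhood $O$ with $\iota(z)^{-1}\iota(O)\subseteq B_0$.
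\end{proof}

\begin{sprop}\label{upper}
Let $\mu$ be an infinite cardinal. For each $m<\omega$, let $\mathfrak B_m$ be a collection of at most $\mu$ subsets of $G$, each containing $1$. Suppose that:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item every $\T_0$-open set containing $1$ includes a member of each $\mathfrak B_m$;
\item $\bigcup_mB_m$ is wide whenever $B_m\in\mathfrak B_m$ for all $m$.
\end{enumerate}
Then $\rho(G)\leq\mu^+$.
\end{sprop}

\begin{proof}
Let $1\in U\in\T_{\mu^+}$. Call a sequence $(B_1,\dots,B_n)$ \emph{good at $\beta$} if there is $V\in\T_\beta$ containing $1$ such that
\[ VB_{\pi(1)}V\cdots VB_{\pi(n)}V\subseteq U\qquad\text{for all permutations }\pi. \]
Call it \emph{good} if it is good at every $\beta<\mu^+$. The empty sequence is good.

We claim that a good sequence has a good extension by a member of any prescribed $\mathfrak B_m$. For $\beta<\mu^+$, let $V$ witness goodness at $\beta+2$. By \eqref{succ}, there is $V'\in\T_\beta$ containing $1$ with $(V')^4\subseteq V$. By (a), some $B(\beta)\in\mathfrak B_m$ lies in $V'$. Since $V'B(\beta)V'\subseteq V$, the extension by $B(\beta)$ is good at $\beta$, and hence at all smaller ordinals. As $\mu^+$ is regular, a single set equals $B(\beta)$ for cofinally many $\beta$. This proves the claim.

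Enumerating $\omega\times\omega$, we obtain sets $B_{k,m}\in\mathfrak B_m$ such that every product of them with distinct index pairs lies in $U$. The sets $B_k=\bigcup_mB_{k,m}$ are wide by (b), and $[B_k]_k\subseteq U$. Now apply Lemma \ref{wide}.
\end{proof}

\subsection{Lower bounds}

Fix an infinite cardinal $\mu$, and let $\Lambda$ be the set of finite subsets of $\mu$. The following combinatorial notions are modelled on the transfinite Schreier families of \cite{AA}.

\begin{sdefn}
A \textbf{family} is a set $\A$ of finite sequences in $\Lambda$ that contains the empty sequence and is closed under subsequences. It is \textbf{thin} if no infinite sequence has all its finite initial segments in $\A$. We write $\A\sqcup\A$ for the family of sequences that can be split into two subsequences belonging to $\A$. For $s\in\Lambda$, we write $\A|s$ for the family of members of $\A$ all of whose terms include $s$. Finally, $\A$ is:
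\begin{itemize}[leftmargin=*]
\item \textbf{$0$-full} if for each $n$ there is $s\in\Lambda$ such that $\A$ contains every sequence of length at most $n$ whose terms include $s$;
\item \textbf{$(\beta+1)$-full} if $\B\sqcup\B\subseteq\A$ for some $\beta$-full family $\B$;
\item \textbf{$\beta$-full}, for a limit $\beta$, if it is $\gamma$-full for all $\gamma<\beta$.
\end{itemize}
\end{sdefn}

By induction on $\beta$, if $\A$ is $\beta$-full, then so are $\A|s$ and every larger family, and $\A$ is $\gamma$-full for all $\gamma\leq\beta$.

\begin{slem}\label{families}
Let $\beta<\mu^+$.
\begin{enumerate}[leftmargin=*]
\item There is a thin $\beta$-full family.
\item There is a $\beta$-full family that is not $(\beta+1)$-full, and in whose members $\varnothing$ never occurs as a term.
\end{enumerate}
\end{slem}

\begin{proof}
(1) We construct such families $\A_\beta$ recursively. Let $\A_0$ consist of the sequences $(s_1,\dots,s_n)$ with $|s_i|\geq n$ for all $i$.

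Put $\A_{\beta+1}=\A_\beta\sqcup\A_\beta$. Suppose that all initial segments of an infinite sequence lie in $\A_{\beta+1}$. By K\"onig's lemma, the sequence splits into two subsequences whose initial segments all lie in $\A_\beta$. One of them is infinite, a contradiction.

For a limit $\beta$, choose an injection $j:\beta\to\mu$ and put $\A_\beta=\bigcup_{\gamma<\beta}\A_\gamma|\{j(\gamma)\}$. This family is $\beta$-full. The first term of an infinite sequence contains only finitely many $j(\gamma)$. So if all its initial segments lay in $\A_\beta$, they would all lie in one $\A_\gamma$, which is impossible.

(2) Suppose that every $\beta$-full family is $(\beta+1)$-full. Starting from a thin $\beta$-full family $\B_0$, choose $\beta$-full families with $\B_{k+1}\sqcup\B_{k+1}\subseteq\B_k$. For $k\geq1$, choose a one-term sequence $(s_k)\in\B_k$. Downward induction on $k$ gives $(s_{k+1},\dots,s_n)\in\B_k$ for all $k<n$. For $k=0$ this contradicts thinness. So some $\A$ is $\beta$-full and not $(\beta+1)$-full, and $\A|\{0\}$ is as required.
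\end{proof}

\begin{sdefn}
A \textbf{system of threads} for a presented group $G$ consists of:
\begin{itemize}[leftmargin=*]
\item a set $E$ of \emph{edges}, partitioned into finite linearly ordered sets called \emph{threads};
\item a \emph{level} $\ell(e)\in\Lambda$ for each edge $e$;
\item homomorphisms $\varphi_e:G\to\mathbb R$ such that the functions $\varphi_e\iota$ are continuous and the sets $Z_e=\{x\in X:\varphi_e\iota(x)\neq0\}$ are pairwise disjoint.
\end{itemize}
The system is \textbf{locally finite} if $(Z_e)_{s\not\subseteq\ell(e)}$ is locally finite in $X$ for each $s\in\Lambda$. The \emph{shape} of a subset of a thread is its sequence of levels. For a family $\A$ and $\varepsilon>0$, put
\[ U(\A,\varepsilon)=\bigl\{g\in G:\text{for each thread }t,\ \{e\in t:|\varphi_e(g)|\geq\varepsilon\}\text{ has shape in }\A\bigr\}. \]
\end{sdefn}

\begin{slem}\label{threads}
Let $G$ have a system of threads, and write $U=U(\A,\varepsilon)$.
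\begin{enumerate}[leftmargin=*]
\item Suppose that for each $z\in X^n$ there is a finite set $E_0\subseteq E$ such that, for all $x$ in some neighbourhood of $z$ and all threads $t$, the set
\[ \{e\in t\setminus E_0:x_i\in Z_e\text{ for some }i\} \]
has shape in $\A$. Then $U\in\T_0$.
\item If $\B\sqcup\B\subseteq\A$ and $U(\B,\varepsilon/2)\in\T_\beta$, then $U\in\T_{\beta+1}$.
\item If the system is locally finite and $\A$ is $\beta$-full, then $U\in\T_\beta$.
\end{enumerate}
\end{slem}

\begin{proof}
Let $g\in U$. Since the $Z_e$ are disjoint, only finitely many threads contain an edge with $\varphi_e(g)\neq0$. Let $N$ be the set of $h\in G$ such that $|\varphi_e(gh)|<\varepsilon$ for every edge $e$ of these threads with $|\varphi_e(g)|<\varepsilon$. Then $N$ is $\T_\infty$-open and contains $1$. On all other threads, $\varphi_e(gh)=\varphi_e(h)$. Therefore
\begin{equation}\label{fresh}
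g(N\cap U)\subseteq U.
\end{equation}

(1) Let $w$ be a word map with $g=w(z)\in U$, and put $h(x)=g^{-1}w(x)$. Enlarge $E_0$ to contain every $e$ with some $z_i\in Z_e$. The map $h$ is $\T_\infty$-continuous and $h(z)=1$. So for $x$ near $z$ we have $h(x)\in N$ and $|\varphi_e(h(x))|<\varepsilon$ for all $e\in E_0$. For $e\notin E_0$, we have $\varphi_e(h(x))=0$ unless some $x_i$ lies in $Z_e$. By hypothesis, then, $h(x)\in U$ for $x$ near $z$, and \eqref{fresh} gives $w(x)\in U$.

(2) Put $V=U(\B,\varepsilon/2)$. If $|\varphi_e(vv')|\geq\varepsilon$, then $|\varphi_e(v)|\geq\varepsilon/2$ or $|\varphi_e(v')|\geq\varepsilon/2$. Hence $VV\subseteq U$. Choose a $\T_\infty$-open $N'\ni1$ with $N'N'\subseteq N$. Then $V'=V\cap N'$ lies in $\T_\beta$, and $gV'V'\subseteq U$ by \eqref{fresh}. Now apply \eqref{succ}.

(3) We use induction on $\beta$, for all $\A$ and $\varepsilon$ at once. For $\beta=0$ and $z\in X^n$, take $s$ as in the definition of $0$-fullness. Choose neighbourhoods of the $z_i$ that meet only finitely many $Z_e$ with $s\not\subseteq\ell(e)$, and let $E_0$ consist of these edges. The set in (1) then has at most $n$ elements, and their levels include $s$. So (1) applies. The successor step is (2), and the limit step is immediate.
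\end{proof}

\begin{sprop}\label{lower}
Let $G$ have a locally finite system of threads. Suppose that there are points $z,x_e\in X$ with $\varphi_e\iota(z)=0$ and $\varphi_e\iota(x_e)=1$ for all $e$, and a set $\Lambda_0\subseteq\Lambda$, such that:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item every non-empty finite sequence in $\Lambda_0$ is the shape of a thread;
\item for each neighbourhood of $z$ there is $s\in\Lambda_0$ such that the neighbourhood contains every $x_e$ with $\ell(e)=s$.
\end{enumerate}
Then $\rho(G)\geq\mu^+$.
\end{sprop}

\begin{proof}
Let $\beta<\mu^+$, and let $\A$ be thin and $\beta$-full. Then $N_0=U(\A,1)$ is $\T_\beta$-open and contains $1$. Suppose that $N_0\in\T_\infty$, and choose $\T_\infty$-neighbourhoods $N_k$ of $1$ with $N_{k+1}N_{k+1}\subseteq N_k$. By (b), for each $k\geq1$ there is $s_k\in\Lambda_0$ such that $\iota(z)^{-1}\iota(x_e)\in N_k$ whenever $\ell(e)=s_k$.

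By thinness, some $(s_1,\dots,s_n)$ is not in $\A$. Let $(e_1,\dots,e_n)$ be a thread of this shape. Then
\[ g=\prod_{k=1}^n\iota(z)^{-1}\iota(x_{e_k})\in N_1\cdots N_n\subseteq N_0. \]
But $\varphi_{e_k}(g)=1$ for every $k$, so $g\notin N_0$. This contradiction shows that $\T_\beta\neq\T_\infty$.
\end{proof}

\subsection{Every ordinal is a rank}

We now impose relations under which every element of a small subgroup is the sum of a thread. This stops the iteration at a prescribed stage.

\begin{stheo}\label{every}
For every ordinal $\alpha$ there is a presented abelian group $G$ of rank exactly $\alpha$ whose generating space is Tychonoff and whose topology $\T_\infty$ is Hausdorff. In particular, every ordinal is the rank of the initial algebra of a single-sorted $\Top$-enriched theory.
\end{stheo}

\begin{proof}
For $\alpha=0$, take $\mathbb Z$ with one generator. Otherwise, choose an infinite $\mu$ with $\alpha<\mu^+$. For each $\beta<\alpha$ we construct a group $G=G^\beta$ of rank $\beta+1$. Fix a family $\A$ as in Lemma \ref{families}(2).

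\emph{Construction.} We create threads in generations $0,1,2,\dots$, and give each edge a \emph{depth} $d<\mu^+$ as well as a level. Generation $0$ has, for each $d$, a thread with a single edge $c_d$ of level $\varnothing$ and depth $d$. Generation $k+1$ has one new thread $t$ for each triple $(d,g,\theta)$, where
\begin{itemize}[leftmargin=*]
\item $d<\mu^+$;
\item $g$ is an integer combination of edges of generation at most $k$ and depth at least $d$;
\item $\theta$ is a finite sequence in $\Lambda$ that does not belong to $\A$.
\end{itemize}
This thread has shape $\theta$, its edges have depth $d$, and we put $r_t=\sum_{e\in t}e-g$. Note that no thread, of any generation, has its shape in $\A$.

Let $E$ be the set of all edges, and let $X=E\cup\{\infty\}$. The edges are isolated, and the basic neighbourhoods of $\infty$ are
\[ O_{s,d}=\{\infty\}\cup\{e:s\subseteq\ell(e)\text{ and }e\text{ has depth at least }d\}. \]
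This space is Hausdorff and zero-dimensional. Let $\widehat G$ be the free abelian group on $E$, and let $G$ be its quotient by all the $r_t$. Both groups are presented on $X$, with $\iota(\infty)=0$. Let $G_d\subseteq G$ be the subgroup generated by the edges of depth at least $d$. It is wide, and hence $\T_\infty$-open.

\emph{The topology $\T_\infty$ is Hausdorff.} Each relation $r_t$ expresses the last edge of $t$ in terms of the other edges of $t$ and edges of earlier generations. Eliminating these last edges, one generation at a time, shows that the remaining edges form a basis of $G$. It also shows that each edge of depth at least $d$ is a combination of basis edges of depth at least $d$. Hence $\bigcap_dG_d=0$.

\emph{Every $U\in\T_{\beta+1}$ containing $0$ includes some $G_d$.} For any $U\subseteq G$ containing $0$, let $\A(U,d)$ be the following family. A sequence belongs to it if, for each of its subsequences $(s_1,\dots,s_n)$ and all edges $e_i$ of level $s_i$ and depth at least $d$, we have $e_1+\dots+e_n\in U$. These families increase with $d$.

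We claim that if $0\in U\in\T_\gamma$ and $\gamma<\mu^+$, then some $\A(U,d)$ is $\gamma$-full. For $\gamma=0$, continuity of the sum $X^n\to G$ at $(\infty,\dots,\infty)$ gives a neighbourhood $O_{s_n,d_n}$ whose $n$-fold sum lies in $U$, and we take $d=\sup_nd_n$. At a successor stage, $V+V\subseteq U$ implies $\A(V,d)\sqcup\A(V,d)\subseteq\A(U,d)$. At a limit stage, we take the supremum of the at most $\mu$ depths already found. This proves the claim.

For $\gamma=\beta+1$, the resulting family $\A(U,d)$ is not contained in $\A$, because $\A$ is not $(\beta+1)$-full. Choose $\theta\in\A(U,d)\setminus\A$. By construction, every element of $G_d$ is the sum of a thread of shape $\theta$ and depth $d$. Therefore $G_d\subseteq U$, and $\rho(G)\leq\beta+1$.

\emph{Some $\T_\beta$-open set containing $0$ includes no $G_d$.} The coordinate functionals give a locally finite system of threads for $\widehat G$. By Lemmas \ref{threads}(3) and \ref{hom}(2), the image of $U(\A,1)$ in $G$ is $\T_\beta$-open. We show that this image contains no $c_d$.

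Any representative of $c_d$ has the form $g=c_d+\sum_tn_tr_t$. If all $n_t$ vanish, then $g$ has a non-zero coefficient on the thread $\{c_d\}$. Otherwise, choose $t$ of the latest generation with $n_t\neq0$. Then every edge of $t$ has coefficient $n_t$ in $g$. In either case the support of $g$ includes a whole thread, so $g\notin U(\A,1)$. Thus $\rho(G^\beta)=\beta+1$, which settles the case where $\alpha$ is a successor.

\emph{Limit ordinals.} For a limit $\alpha$, present $G=\bigoplus_{\beta<\alpha}G^\beta$ on the topological sum of the generating spaces. Collapsing the other summands to the point $\infty$ of the $\beta$-th summand induces the projection onto $G^\beta$. So $\rho(G)\geq\alpha$ by Lemma \ref{hom}(3).

Let $0\in U\in\T_\alpha$, and let $J\subseteq\alpha$ be finite with largest element $\beta$. Since $\beta+1+|J|<\alpha$, condition \eqref{succ} gives $V\in\T_{\beta+1}$ containing $0$ whose $|J|$-fold sum lies in $U$. By Lemma \ref{hom}(1) and the above, there is a depth $d(J)$ such that $V$ includes $G^\gamma_{d(J)}$ for all $\gamma\in J$. With $d=\sup_Jd(J)<\mu^+$, we get $\bigoplus_{\gamma<\alpha}G^\gamma_d\subseteq U$. The subgroups of this form are wide and have trivial intersection. Hence $\rho(G)=\alpha$, and $\T_\infty$ is Hausdorff.
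\end{proof}

\section{Free topological groups}\label{free}

For a Tychonoff space $X$, let $F(X)$ and $A(X)$ be the free and the free abelian topological group on $X$, and write
\[ \lambda(X)=\rho(F(X)),\qquad\lambda_{\mathrm{ab}}(X)=\rho(A(X)). \]
The description in \ref{malcev} applies unchanged if $X$ is regarded as the generating object, so these are also the ranks for the ordinary theories of groups and of abelian groups. Since inversion is a homeomorphism of $\T_\alpha$, the topology $\T_{\alpha+1}$ is the quotient of $\T_\alpha\times\T_\alpha$ under $(g,h)\mapsto g^{-1}h$. Thus $(\T_\alpha)$ is Mal'cev's chain as stated in \cite[\S2]{Pestov}. By Lemma \ref{hom}(2), we have $\lambda_{\mathrm{ab}}(X)\leq\lambda(X)$.

\begin{theo}\label{unbounded}
For every infinite cardinal $\mu$ there is a Tychonoff space $X$ of cardinality $\mu$, with exactly one non-isolated point, such that
\[ \lambda(X)\geq\lambda_{\mathrm{ab}}(X)=\mu^+. \]
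\end{theo}

\begin{proof}
Take one thread for each non-empty finite sequence in $\Lambda$, with that sequence as its shape. Let $X=E\cup\{\infty\}$, where the edges are isolated and the basic neighbourhoods of $\infty$ are $O_s=\{\infty\}\cup\{e:s\subseteq\ell(e)\}$. Let $\varphi_e:A(X)\to\mathbb R$ extend the indicator function of $\{e\}$. Proposition \ref{lower} applies with $z=\infty$, $x_e=e$ and $\Lambda_0=\Lambda$. So $\lambda_{\mathrm{ab}}(X)\geq\mu^+$.

The sets $O_s-O_s$ are wide in $A(X)$, and every $\T_0$-open set containing $0$ includes one of them. Taking each $\mathfrak B_m$ to be the collection of these sets, Proposition \ref{upper} gives $\lambda_{\mathrm{ab}}(X)\leq\mu^+$.
\end{proof}

In the next theorem, the value $0$ comes from the theorem of Graev and Mack--Morris--Ordman \cite{MMO} (see \cite[Theorem 2.1]{Pestov}), which says that $\T_0=\T_\infty$ on $F(X)$ for every $k_\omega$-space $X$. That $\lambda(X)$ is non-zero in the other case follows from \cite{PY}. What is new is its value.

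\begin{theo}\label{metrizable}
If $X$ is metrizable and not locally compact, then $\lambda_{\mathrm{ab}}(X)\geq\omega_1$. If $X$ is metrizable and $\sigma$-compact, then
\[ \lambda(X)=\lambda_{\mathrm{ab}}(X)=\begin{cases}0&\text{if $X$ is locally compact,}\\ \omega_1&\text{otherwise.}\end{cases} \]
In particular, $\lambda(\mathbb Q)=\omega_1$.
\end{theo}

\begin{proof}
Suppose that $z\in X$ has no compact neighbourhood. We use the standard copy of the metric fan at $z$. Put $r_0=1$. Given $r_k$, the closed ball of radius $r_k$ about $z$ contains a countably infinite closed discrete set $D_k$ that omits $z$. Put $r_{k+1}=d(z,D_k)/4$. Expand $D_k$ to a discrete family of open sets, one around each of its points, inside the annulus $\{x:2r_{k+1}<d(x,z)<2r_k\}$. These annuli are pairwise disjoint.

Take $\mu=\omega$, and let $\Lambda_0$ consist of the sets $k=\{0,\dots,k-1\}$. Take one thread for each non-empty finite sequence in $\Lambda_0$, and enumerate $D_k$ bijectively as $(x_e)_{\ell(e)=k}$. Let $\varphi_e$ extend a continuous function that is $1$ at $x_e$ and vanishes outside the open set chosen around $x_e$. Each $s\in\Lambda$ is included in all but finitely many $k$, so this system is locally finite. Since $r_k\to0$, Proposition \ref{lower} gives $\lambda_{\mathrm{ab}}(X)\geq\omega_1$.

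Now let $X$ be the union of compact sets $K_0\subseteq K_1\subseteq\cdots$, and fix a countable base of $X$. Let $L_m\subseteq F(X)$ be the set of words of length at most $m$ in letters from $K_m$. For each finite cover $\mathcal O$ of $K_m$ by basic open sets, put
\[ B_m(\mathcal O)=\{1\}\cup\{gx^\delta y^{-\delta}g^{-1}:g\in L_m,\ x,y\in O\in\mathcal O,\ \delta=\pm1\}. \]
These sets form a countable collection $\mathfrak B_m$. Condition (b) of Proposition \ref{upper} holds because any $g\in F(X)$ and $z\in X$ lie in $L_m$ and $K_m$ for some $m$.

To check (a), let $1\in V\in\T_0$ and $z\in K_m$. Consider the finitely many maps
\[ (a,x,y)\mapsto w(a)x^\delta y^{-\delta}w(a)^{-1}, \]
where $w$ is a word map of length $n\leq m$. They are continuous for $\T_0$, and they send $K_m^n\times\{(z,z)\}$ to $1$. By the tube lemma, there is a basic open $O\ni z$ such that they send $K_m^n\times O\times O$ into $V$. Finitely many such sets $O$ cover $K_m$, which proves (a). Hence $\lambda(X)\leq\omega_1$.

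Finally, a locally compact $\sigma$-compact space is a $k_\omega$-space, so it has $\lambda(X)=0$.
\end{proof}

A \emph{$P$-space} is a space in which countable intersections of open sets are open.

\begin{theo}\label{small}
Every Tychonoff $P$-space $X$ has $\lambda(X)\leq\omega$. Every ordinal $\leq\omega$ is $\lambda_{\mathrm{ab}}(X)$ for some such $X$, and $\lambda(X)=\omega$ for some such $X$.
\end{theo}

\begin{proof}
Let $X$ be a $P$-space and let $1\in U\in\T_\omega$. By \eqref{succ}, there are $V_n\in\T_0$ containing $1$ with $V_n^n\subseteq U$. Finite powers of $X$ are $P$-spaces, so $V=\bigcap_nV_n$ lies in $\T_0$ and is therefore wide. By Lemma \ref{wide}, the subset $\bigcup_nV^n$ of $U$ is a $\T_\infty$-neighbourhood of $1$. Thus $\lambda(X)\leq\omega$.

For $n\geq1$, define a space $Y_n$ as follows. It has an isolated point $(t,j)$ for each $t\in\omega_1\times\dots\times\omega_n$ and $1\leq j\leq n$. It has a further point $p_u$ for each $u\in\omega_1\times\dots\times\omega_{j-1}$ and $1\leq j\leq n$, with basic neighbourhoods
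\[ O_{u,\xi}=\{p_u\}\cup\{(t,j):t\text{ extends }u\text{ and }t_j>\xi\}\qquad(\xi<\omega_j). \]
This is a zero-dimensional Hausdorff $P$-space. Take the isolated points as edges, all of level $\varnothing$, with threads $((t,1),\dots,(t,n))$, and let $\varphi_e$ extend the indicator function of $\{e\}$. Let $\mathcal C_m$ be the family of all sequences of length at most $m$.

We verify the hypothesis of Lemma \ref{threads}(1) for $\mathcal C_1$. Given finitely many points, put the isolated ones into $E_0$ and give them singleton neighbourhoods. For each $p_u$ among the points, with $u$ of length $j-1$, use $O_{u,\xi}$, where $\xi$ exceeds the $j$-th entry of every longer $u'$ with $p_{u'}$ among the points. Suppose that $(t,j)$ and $(t,j')$, with $j<j'$, lie in the neighbourhoods chosen for $p_u$ and $p_{u'}$. Then $u'_j=t_j>\xi>u'_j$, which is absurd. So the hypothesis holds, and Lemma \ref{threads}(1) and (2) give $U(\mathcal C_{2^k},1)\in\T_k$ for all $k$.

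Given a $\T_\infty$-neighbourhood $N$ of $0$ in $A(Y_n)$, choose a neighbourhood $N'$ whose $n$-fold sum lies in $N$. Choose $t_1,\dots,t_n$ successively so that each $(t,j)-p_{(t_1,\dots,t_{j-1})}$ lies in $N'$. The sum of these elements lies in $N$, and it lies outside $U(\mathcal C_{2^k},1)$ if $n>2^k$. Hence $\lambda_{\mathrm{ab}}(Y_n)>k$ when $n>2^k$.

Conversely, let $n\leq2^k$ and $0\in U\in\T_k$. Choose $V\in\T_0$ containing $0$ whose $n$-fold sum lies in $U$, and fix $j$. For any finite list of signs $\delta_i$ and sequences $u_i$ of length $j-1$, continuity of word maps gives $\xi<\omega_j$ such that
\[ \sum_i\delta_i(x_i-p_{u_i})\in V\qquad\text{whenever all }x_i\in O_{u_i,\xi}. \]
There are at most $\aleph_{j-1}$ such lists, so one $\xi$ serves for all of them. Thus $V$ includes the subgroup $H_j$ generated by the sets $O_{u,\xi}-p_u$ with $u$ of length $j-1$. The subgroup $H_1+\dots+H_n$ is wide and lies in $U$. So $\lambda_{\mathrm{ab}}(Y_n)\leq k$.

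It follows that $\lambda_{\mathrm{ab}}(Y_{2^k})=k$ for every $k<\omega$. The topological sum $Y$ of all the $Y_n$ is a $P$-space that retracts onto each of them. By Lemma \ref{hom}(3) and the first paragraph, $\lambda_{\mathrm{ab}}(Y)=\lambda(Y)=\omega$.
\end{proof}

\begin{rmk}\label{open}
The proof of Theorem \ref{every} uses defining relations to stop the iteration, and we have not been able to remove them. In particular, we do not know whether there is a Tychonoff space $X$ with $\omega<\lambda(X)<\omega_1$. The exact set of values of $\lambda(X)$ therefore remains open. We have shown that it is a proper class containing $0$, $\omega$ and $\omega_1$.
\end{rmk}

\begin{thebibliography}{MMO73}

\bibitem[Ad\'a26]{Adamek} J.~Ad\'amek, \emph{Strongly finitary metric monads are too strong}, arXiv:2601.03180, 2026.

\bibitem[AHS90]{AHS} J.~Ad\'amek, H.~Herrlich, and G.~E.~Strecker, \emph{Abstract and concrete categories}, Wiley, 1990.

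\bibitem[AA92]{AA} D.~E.~Alspach and S.~Argyros, \emph{Complexity of weakly null sequences}, Dissertationes Math. \textbf{321} (1992).

\bibitem[Bat10]{Battenfeld} I.~Battenfeld, \emph{Comparing free algebras in topological and classical domain theory}, Theoret. Comput. Sci. \textbf{411} (2010).

\bibitem[Bra13]{Brazas} J.~Brazas, \emph{The fundamental group as a topological group}, Topology Appl. \textbf{160} (2013); arXiv:1009.3972.

\bibitem[FOT79]{FOT} T.~H.~Fay, E.~T.~Ordman, and B.~V.~Smith Thomas, \emph{The free topological group over the rationals}, General Topology Appl. \textbf{10} (1979), 33--47.

\bibitem[MMO73]{MMO} J.~Mack, S.~A.~Morris, and E.~T.~Ordman, \emph{Free topological groups and the projective dimension of a locally compact abelian group}, Proc. Amer. Math. Soc. \textbf{40} (1973), 303--308.

\bibitem[Mal57]{Malcev} A.~I.~Mal'cev, \emph{Free topological algebras}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{21} (1957), 171--198.

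\bibitem[Par23a]{Parker} J.~Parker, \emph{Free algebras of topologically enriched multi-sorted equational theories}, arXiv:2308.04531, 2023.

\bibitem[Par23b]{Parker2} J.~Parker, \emph{Strongly finitary monads and multi-sorted varieties enriched in cartesian closed concrete categories}, arXiv:2310.04587, 2023.

\bibitem[Pes93]{Pestov} V.~G.~Pestov, \emph{Universal arrows to forgetful functors from categories of topological algebra}, Bull. Austral. Math. Soc. \textbf{48} (1993); arXiv:funct-an/9208001.

\bibitem[PY99]{PY} V.~Pestov and K.~Yamada, \emph{Free topological groups on metrizable spaces and inductive limits}, Topology Appl. \textbf{98} (1999), 291--301.

\bibitem[Por88]{Porst} H.-E.~Porst, \emph{Free algebras over cartesian closed topological categories}, in: General topology and its relations to modern analysis and algebra VI, Heldermann, 1988.

\bibitem[RD81]{RD} W.~Roelcke and S.~Dierolf, \emph{Uniform structures on topological groups and their quotients}, McGraw-Hill, 1981.

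\bibitem[SS24]{SS} O.~V.~Sipacheva and A.~A.~Solonkov, \emph{Free topological Mal'tsev algebras}, arXiv:2412.10379, 2024.

\end{thebibliography}

\end{document}
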